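\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Fi}{{\cal F}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{The number of heaps in a random partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We order $n$ uniform points in the $d$-dimensional cube coordinatewise and
partition them into as few increasing trees as possible, allowing each point
at most $k$ children. For $k=1$, the number of trees is the width of the
partial order and grows like a power of $n$. We show that for all $d\geq2$ and
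$k\geq2$ it is asymptotic to a constant times $(\log n)^{d-1}$. This answers a
question of Istrate, Bonchi\c{s} and their coauthors, which had been settled
only for $d=2$. We also find the asymptotics of the variance and prove a
central limit theorem. These two results are new even for $d=2$, the case of
random permutations. The bound $k$ may be replaced by i.i.d.\ random bounds
with any law of mean larger than one.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Main results}

Fix an integer $d\geq2$ and a probability law $\mu$ on $\N:=\{0,1,\ldots\}$.
Let $(U_i)_{i\geq1}$ be i.i.d.\ and uniform on $(0,1]^{d-1}$, and let
$(\nu_i)_{i\geq1}$ be an independent i.i.d.\ sequence with law $\mu$. We call
$\nu_i$ the \emph{capacity} of $i$. For vectors, we write $x<y$ if the strict
inequality holds in every coordinate, and we interpret $x\leq y$ similarly.
Define a partial order on the positive integers by
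\begin{equation}
i\prec j\quad\mbox{if and only if}\quad i<j\ \mbox{ and }\ U_i<U_j.
\end{equation}
Its restriction to $\{1,\ldots,n\}$ is Winkler's \emph{random $d$-dimensional
order} \cite{Win85}, i.e., the coordinatewise order on $n$ uniform points in
$[0,1]^d$, labeled according to their first coordinate.

A \emph{heap forest} on $\{1,\ldots,n\}$ is a rooted forest on this set in
which each vertex $i$ has at most $\nu_i$ children, and $i\prec j$ whenever
$i$ is the parent of $j$. Its trees are called \emph{heaps}. We study
\begin{equation}
R_n:=\mbox{the minimal number of heaps in a heap forest on }\{1,\ldots,n\}.
\end{equation}
One may think of $n$ employees who are hired one by one and graded in $d-1$
skills. Employee $i$ can supervise up to $\nu_i$ colleagues, provided these
were hired later and rank behind $i$ in every skill. Then $R_n$ is the least
number of employees that must be left without a supervisor.

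When $\mu=\delta_k$, the quantity $R_n$ is known as the \emph{$k$-width} of
the partial order. By Dilworth's theorem, the $1$-width is the size of the
largest antichain. Throughout, we assume that
\begin{equation}\label{super}
m:=\sum_{k\in\N}k\,\mu(k)\in(1,\infty].
\end{equation}
Our first theorem identifies the growth of $R_n$. For $\mu=\delta_k$ with
$k\geq2$, it solves the problem raised in \cite{IB16,BBD20} of whether
$\E[R_n]/(\log n)^{d-1}$ tends to a positive constant.

\begin{theorem}[Growth of the number of heaps]\label{T:lln}
There is a constant $c=c(d,\mu)$ with $1/(d-1)!<c<\infty$ such that
\begin{equation}\label{mean}
\E[R_n]=c\,(\log n)^{d-1}+O\big((\log n)^{d-2}\big)\qquad(n\to\infty).
\end{equation}
Moreover, $R_n/(\log n)^{d-1}\to c$ a.s.\ and in $L^2$.
\end{theorem}

Istrate and Bonchi\c{s} \cite{IB15} also asked for the distribution of the
$k$-width of a random permutation. The next theorem gives the asymptotic
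answer in every dimension.

\begin{theorem}[Gaussian fluctuations]\label{T:clt}
There is a constant $\sigma^2=\sigma^2(d,\mu)\in(0,\infty)$ such that, as
$n\to\infty$,
\begin{equation}
\frac{\Var(R_n)}{(\log n)^{d-1}}\longrightarrow\sigma^2
\qquad\mbox{and}\qquad
\frac{R_n-\E[R_n]}{(\log n)^{(d-1)/2}}\Longrightarrow{\cal N}(0,\sigma^2),
\end{equation}
where $\Rightarrow$ denotes convergence in law.
\end{theorem}

For $d=2$, the error term in (\ref{mean}) is bounded, so one may center by
$c\log n$ instead of $\E[R_n]$. Integral formulas for $c$ and $\sigma^2$ are
given in (\ref{cdef}) and (\ref{sigdef}) below.

Condition (\ref{super}) cannot be weakened. If $\mu=\delta_1$, then $R_n$ is
of order $n^{1-1/d}$ \cite{Bri92}. For any other $\mu$ with $m\leq1$, the
obvious bound $R_n\geq(n-\sum_{i=1}^n\nu_i)^+$ shows that $\E[R_n]$ is at
least of order $\sqrt n$.

Every minimal element of the order has to be a root, and the mean number of
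minimal elements is asymptotic to $(\log n)^{d-1}/(d-1)!$.
Theorem~\ref{T:lln} thus says that this trivial lower bound has the right
order but never the right constant. The discrepancy vanishes for large
capacities.

\begin{theorem}[Large capacities]\label{T:large}
For fixed $d$, one has $c(d,\delta_k)=1/(d-1)!+O(1/k)$ as $k\to\infty$.
\end{theorem}

\subsection{Relation to earlier work}\label{S:other}

\subsubsection*{Heapable sequences}

Byers, Heeringa, Mitzenmacher and Zervas \cite{BHM11} introduced heapable
sequences as a variation on increasing sequences. Istrate and Bonchi\c{s}
\cite{IB15} considered partitions of a permutation into such sequences, which
is our case $d=2$. They showed that a version of patience sorting finds an
optimal partition, and predicted from simulations that $\E[R_n]$ grows
logarithmically for $k\geq2$. For comparison, when $k=1$ one has
$R_n\sim2\sqrt n$, with Tracy-Widom fluctuations \cite{BDJ99}.

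Logarithmic growth was proved by Basdevant, Gerin, Gou\'er\'e and Singh
\cite{BGG18}, who also introduced random capacities. They showed that
$\E[R_n]\sim c\log n$ with $1<c<\infty$ for $d=2$ and every $\mu\neq\delta_1$
on $\{1,2,\ldots\}$, and that $c(2,\delta_k)\leq k/(k-1)$. Their proof
represents the sorting algorithm as a particle system on the line,
Hammersley's tree process. This process is exactly solvable for geometric
$\mu$, and finiteness of $c$ for other laws is deduced by comparison.
Basdevant and Singh \cite{BS18} then used the scale invariance of the process
to obtain a.s.\ and $L^1$ convergence for all these laws. As far as we know,
neither the bounded error term in (\ref{mean}) nor Theorem~\ref{T:clt} was
known for $d=2$.

\subsubsection*{Partial orders}

The $k$-width of a general partial order was defined in \cite{IB16}. Balogh,
Bonchi\c{s}, Dini\c{s}, Istrate and Todinca \cite{BBD20} extended Fulkerson's
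proof of Dilworth's theorem to express it in terms of a bipartite matching,
and we use this description. For random orders of dimension $d\geq3$, the
sorting algorithm and the exactly solvable case of \cite{BGG18} have no known
analogue. The only earlier bounds that we are aware of are the number of
minimal elements from below and the ordinary width from above. These leave a
gap between $(\log n)^{d-1}$ and $n^{1-1/d}$.

\subsubsection*{Minimal points}

The number of minimal (or Pareto optimal) points formally corresponds to
$k=\infty$. Its mean was found in \cite{BNS66} and its variance in
\cite{BCH98}. Central limit theorems can be found in \cite{Bar00,BDH05,BM22}.
The logarithmic coordinates of Section~\ref{S:stat}, in which the problem
becomes translation invariant in $d-1$ directions, are standard in this
literature; see in particular \cite{Bar00}. Whether a point is minimal depends
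only on the box below it. In our problem, by contrast, adding one point may
set off a long chain of reassignments of parents.

\subsubsection*{Other methods that we use}

Proving a central limit theorem by martingale methods, from convergence of the
cost of adding one point, is a technique of Kesten and Lee \cite{KL96} and
Penrose and Yukich \cite{PY01}. We implement it with the martingale
representation formula of Last and Penrose \cite{LP11}. To obtain the required
convergence, we split a new point into its role as a child and its role as a
parent, and show that the effect of each is monotone in the domain. The
inequalities behind this are instances of Shapley's observation \cite{Sha62}
that in an assignment problem, agents on the same side are substitutes and
agents on opposite sides are complements. For $d=2$, the monotonicity of the
first effect is used in \cite{BGG18,BS18} to pass to an infinite system. A
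different central limit theorem in which monotonicity takes the place of decay
of correlations is that of \cite{Cha19} for the random field Ising model.

\section{Proofs}

\subsection{A variational formula}

We work in the orthant $H:=(0,\infty)^d$. For $x\in H$, we write
$v(x):=x_1\cdots x_d$. By a \emph{box} we always mean a set of the form
$(0,q]:=\prod_i(0,q_i]$ with $q\in H$. A \emph{configuration} is a set
$\xi\subset H$ with finitely many points in each box, together with a capacity
$\nu(y)\in\N$ for each $y\in\xi$. Heap forests on subsets of $\xi$ are defined
as before, using the order $<$. For finite $A,E\subset\xi$, we set
\[
\Gamma(A):=\{y\in\xi:y<a\mbox{ for some }a\in A\},
\]
\begin{equation}\label{fdef}
f_\xi(A):=|A|-\sum_{y\in\Gamma(A)}\nu(y),\qquad
\rho_\xi(E):=\max_{A\subset E}f_\xi(A).
\end{equation}
For a box $Q$, let $R_Q(\xi):=\rho_\xi(\xi\cap Q)$. We call
$A\subset\xi\cap Q$ \emph{$Q$-optimal} if $f_\xi(A)=R_Q(\xi)$. Note that
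deleting $j$ points from $A$ lowers $f_\xi(A)$ by at most $j$.

\begin{lemma}[Deficiency formula]\label{L:hall}
The minimal number of heaps in a heap forest on $\xi\cap Q$ equals $R_Q(\xi)$.
\end{lemma}

\begin{proof}
As in \cite{BBD20}, give each $y\in\xi\cap Q$ a set of $\nu(y)$ slots, and
join a point $a\in\xi\cap Q$ to the slots of all $y<a$. Since $<$ has no
cycles, every matching in this bipartite graph defines a heap forest whose
roots are the unmatched points, and every heap forest arises in this way. By
the deficiency form of Hall's theorem \cite{Ore55}, the minimal number of
unmatched points is the maximum over $A\subset\xi\cap Q$ of $|A|$ minus the
number of slots adjacent to $A$. This difference is $f_\xi(A)$, because
$\Gamma(A)\subset Q$.
\end{proof}

\begin{lemma}[Comparison lemma]\label{L:comp}
Let $E\subset E'$ be finite subsets of $\xi$.
\begin{enumerate}
\item If $x\in\xi\setminus E'$, then
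\[
0\leq\rho_\xi(E\cup\{x\})-\rho_\xi(E)
\leq\rho_\xi(E'\cup\{x\})-\rho_\xi(E')\leq1.
\]
\item If $\xi'$ is obtained from $\xi$ by raising the capacity of one point
$x$ by $k$, then
\[
0\leq\rho_\xi(E)-\rho_{\xi'}(E)\leq\rho_\xi(E')-\rho_{\xi'}(E')\leq k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Only the middle inequalities need proof. Since
$\Gamma(A\cup A')=\Gamma(A)\cup\Gamma(A')$ and
$\Gamma(A\cap A')\subset\Gamma(A)\cap\Gamma(A')$, we have
\begin{equation}\label{supmod}
f_\xi(A)+f_\xi(A')\leq f_\xi(A\cup A')+f_\xi(A\cap A').
\end{equation}
For (i), apply this to sets $A$ and $A'$ that attain $\rho_\xi(E\cup\{x\})$
and $\rho_\xi(E')$, and use that $A\cup A'\subset E'\cup\{x\}$ and
$A\cap A'\subset E$. For (ii), let $A$ attain $\rho_\xi(E)$ and let $A'$
attain $\rho_{\xi'}(E')$. The function
$f_\xi-f_{\xi'}=k1_{\{x\in\Gamma(\,\cdot\,)\}}$ is increasing under inclusion,
so (\ref{supmod}) gives
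\[
f_\xi(A)+f_{\xi'}(A')\leq f_\xi(A\cup A')+f_{\xi'}(A\cap A')
\leq\rho_\xi(E')+\rho_{\xi'}(E).\qedhere
\]
\end{proof}

\subsection{Localization of optimal sets}

From now on, $\eta$ is a Poisson point process on $H$ with unit intensity and
i.i.d.\ capacities of law $\mu$. We write $C$ for finite constants that depend
only on $d$ and $\mu$ and may change from line to line. We repeatedly use the
Mecke formula \cite[Chapter~4]{LP17}: the mean of a sum over points (or pairs
of distinct points) of $\eta$ is obtained by adding a point (or two) to $\eta$
and integrating with respect to $\di x\,\mu(\di k)$.

Let $K(\xi)$ be the set of points of $\xi$ that belong to a $Q$-optimal set
for at least one box $Q$. The following estimate is the only place where the
full strength of (\ref{super}) is needed.

\begin{proposition}[Localization]\label{P:loc}
There exists $\kappa>0$ such that for every deterministic configuration
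$\zeta$ with at most three points and every $z\in\zeta$,
\begin{equation}\label{loc}
\P\big[z\in K(\eta\cup\zeta)\big]\leq Ce^{-2\kappa v(z)}.
\end{equation}
For $\mu=\delta_k$, the constants can be chosen independent of $k\geq2$.
\end{proposition}

\begin{proof}
Fix $1<\alpha<\beta<m$, let $B:=2^{d+1}$, and choose an integer $\ell$ such
that
\begin{equation}\label{ell}
(\beta-\alpha)\ell>\alpha d(B-1)^{d-1}.
\end{equation}
For $y\in H$, divide $(y,By]:=\prod_i(y_i,By_i]$ into the \emph{cells}
\[
\prod_{i=1}^d\big(y_i+(j_i-1)y_i/\ell,\;y_i+j_iy_i/\ell\big]
\qquad\big(j\in\{1,\ldots,(B-1)\ell\}^d\big),
\]
each of volume $u:=v(y)/\ell^d$. Call $y$ \emph{regular} if in every cell, the
points of $\eta$ number at most $\alpha u-3$ and have total capacity at least
$\beta u$. For $\theta>0$, the probabilities that a given cell violates these
two conditions are at most
\[
\exp\big(3\theta-u(\alpha\theta-e^\theta+1)\big)
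\quad\mbox{and}\quad
\exp\Big(\beta\theta u-u\sum_k(1-e^{-\theta k})\mu(k)\Big),
\]
respectively. Since $\theta^{-1}\sum_k(1-e^{-\theta k})\mu(k)\uparrow m$ as
$\theta\downarrow0$, both decay exponentially in $u$ if $\theta$ is small.
Hence, for some $\gamma>0$,
\begin{equation}\label{reg}
\P[y\mbox{ is not regular}]\leq Ce^{-\gamma v(y)}.
\end{equation}

Now let $\xi:=\eta\cup\zeta$ and assume that $z$ lies in a $Q$-optimal set
$A$. Let $D:=\{y\in H:y<a\mbox{ for some }a\in A\}$, so that
$\Gamma(A)=\xi\cap D$. Write $A^y:=\{a\in A:a>y\}$, and call $y\in H$ a
\emph{peak} if
\[
2y\in D\quad\mbox{and}\quad A^y\subset(y,By].
\]

We claim that a peak $y$ cannot be regular. Call a cell \emph{inner} if it is
contained in $D$, and let $N$ be the number of inner cells. Since
$(y,2y]\subset D$, we have $N\geq\ell^d$. If the cell with index
$j+(s,\ldots,s)$ contains a point of $A$ for some $s\geq1$, then the cell with
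index $j$ is inner. Each diagonal line of cells therefore has at most one cell
that meets $A$ without being inner, and there are at most
$d((B-1)\ell)^{d-1}$ such lines. If $y$ were regular, it would follow that
\begin{equation}\label{few}
|A^y|\leq\alpha u\big(N+d(B-1)^{d-1}\ell^{d-1}\big).
\end{equation}
On the other hand, $\Gamma(A\setminus A^y)$ contains no point above $y$, so
deleting $A^y$ from $A$ removes all points in inner cells from $\Gamma(A)$. By
optimality of $A$,
\begin{equation}\label{many}
0\leq f_\xi(A)-f_\xi(A\setminus A^y)\leq|A^y|-\beta uN.
\end{equation}
As $N\geq\ell^d$, formulas (\ref{few}) and (\ref{many}) contradict
(\ref{ell}). This proves the claim.

It remains to find a peak in a small deterministic set. Start from $y:=z/4$,
which satisfies $2y\in D$. If $2y\in D$ but $y$ is not a peak, then there are
$a\in A^y$ and $i$ with $a_i>By_i$. Define $y'$ by $y'_i:=By_i/2$ and
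$y'_j:=y_j/2$ for $j\neq i$. Then $2y'<a$, so $2y'\in D$, and $v(y')=2v(y)$.
Replace $y$ by $y'$ and repeat. Since $v$ is bounded on $D$, we reach a peak
after finitely many steps. After $s$ steps we are at one of at most $d^s$
points that depend only on $z$, each with $v(y)=2^s4^{-d}v(z)$. By the claim
and (\ref{reg}),
\[
\P\big[z\in K(\eta\cup\zeta)\big]
\leq C\sum_{s\geq0}d^s\exp\big(-\gamma2^s4^{-d}v(z)\big).
\]
This implies (\ref{loc}) for $v(z)\geq1$. For $v(z)<1$, it suffices to enlarge
$C$. Finally, for $\mu=\delta_k$ we may take $\beta<2$, and a point that is
regular for $k=2$ is then regular for all $k\geq2$.
\end{proof}

We keep $\kappa$ fixed in what follows. Since the probability of an
intersection of two events is at most the geometric mean of their
probabilities, (\ref{loc}) also gives
\begin{equation}\label{pair}
\P\big[z,z'\in K(\eta\cup\zeta)\big]\leq Ce^{-\kappa v(z)}e^{-\kappa v(z')}
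\qquad(z,z'\in\zeta).
\end{equation}
Let $\zeta$ have at most one point and let $\Lambda\subset H\setminus\zeta$ be
measurable. Then (\ref{loc}), (\ref{pair}) and the Mecke formula yield
\begin{equation}\label{second}
\E\big[|K(\eta\cup\zeta)\cap\Lambda|^2\big]
\leq C\big(I(\Lambda)+I(\Lambda)^2\big),
\quad\mbox{where}\quad I(\Lambda):=\int_\Lambda e^{-\kappa v(y)}\di y.
\end{equation}

\subsection{The stationary limit}\label{S:stat}

For $x\in H\setminus\xi$, let $\xi^{x,k}$ be the configuration $\xi$ with an
extra point $x$ of capacity $k$. For a box $Q\ni x$, define
\begin{equation}
\begin{split}
\Delta^+_Q(x;\xi)&:=R_Q(\xi^{x,0})-R_Q(\xi),\\
\Delta^-_Q(x,k;\xi)&:=R_Q(\xi^{x,0})-R_Q(\xi^{x,k}).
\end{split}
\end{equation}
Thus $\Delta^+_Q$ is the cost of having to find a parent for $x$, while
$\Delta^-_Q$ is the gain from allowing $x$ to have children. The total effect
of adding the point is $\Delta_Q:=\Delta^+_Q-\Delta^-_Q$. We set all these
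quantities to zero if $x\in\xi$, and we drop $\xi$ from the notation when
$\xi=\eta$.

A point of capacity zero does not contribute to the sum in (\ref{fdef}), so
$R_Q(\xi)=\rho_{\xi^{x,0}}(\xi\cap Q)$. Lemma~\ref{L:comp}, applied to
$\xi^{x,0}$, now shows that $\Delta^+_Q\in\{0,1\}$ and
$\Delta^-_Q\in\{0,\ldots,k\}$ are both nondecreasing in $Q$. We may therefore
define
\begin{equation}\label{limits}
\Delta^\pm:=\lim_{Q\uparrow H}\Delta^\pm_Q
\quad\mbox{and}\quad\Delta:=\Delta^+-\Delta^-.
\end{equation}
We also need the limit in which the box grows in all directions but the first,
\begin{equation}\label{rdef}
r(x;\xi):=\lim_{s\to\infty}\Delta^+_{(0,x_1]\times(0,s]^{d-1}}(x;\xi)
\leq\Delta^+(x;\xi).
\end{equation}
If we read the first coordinate as time, then $r(x)=1$ means that the arrival
of $x$ forces a new heap in the infinite system.

To exploit the symmetries of these limits, we parametrize $H$ by
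\[
x(v,w):=\big(ve^{w_2+\cdots+w_d},e^{-w_2},\ldots,e^{-w_d}\big)
\qquad\big(v>0,\ w=(w_2,\ldots,w_d)\in\R^{d-1}\big).
\]
In these coordinates, $v(x)=v$ and $\di x=\di v\,\di w$. Let $g_w$ be the
diagonal linear map that sends $x(v,w')$ to $x(v,w'-w)$. It preserves the
partial order, the order of the first coordinates, the class of boxes, and the
law of $\eta$. The functions $\Delta^\pm$ and $r$ are unchanged if $g_w$ is
applied to both $x$ and $\xi$. In particular, the laws of $\Delta^+(x)$,
$\Delta^-(x,k)$ and $r(x)$ depend on $x$ only through $v(x)$. We set
\[
h(v):=(1+|\log v|)^{2d-2}e^{-\kappa v/2}\qquad(v>0).
\]

\begin{lemma}[Moment bound]\label{L:mom}
For all $x\in H$ and $k\in\N$,
\[
\E\big[\big(\Delta^+(x)+\Delta^-(x,k)\big)^2\big]\leq Ch(v(x)).
\]
\end{lemma}

\begin{proof}
Let $A$ be $Q$-optimal for $\eta^{x,0}$. If $\Delta^+_Q(x)=1$, then $x\in A$.
Hence $\P[\Delta^+(x)=1]\leq Ce^{-2\kappa v(x)}$ by (\ref{loc}). Next, delete
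from $A$ all points above $x$. The value of $f$ on the remaining set does not
depend on the capacity of $x$. This shows that $\Delta^-_Q(x,k)$ is at most
the number of deleted points, and therefore
\[
\Delta^-(x,k)\leq\big|K(\eta^{x,0})\cap\{y:y>x\}\big|.
\]
The lemma now follows from (\ref{second}), since
\begin{equation}\label{Jbound}
\begin{split}
I(\{y:y>x\})&=\int_{v(x)}^\infty
\frac{\big(\log(v/v(x))\big)^{d-1}}{(d-1)!}\,e^{-\kappa v}\,\di v\\
&\leq C\big(1+|\log v(x)|\big)^{d-1}e^{-\kappa v(x)/2}.
\end{split}
\end{equation}
\end{proof}

The boxes that are relevant for our theorems are
$Q_t:=(0,t]\times(0,1]^{d-1}$. We write
\[
R(t):=R_{Q_t}(\eta)\quad\mbox{and}\quad L:=\log t.
\]
For $a\in\R$, let $S(a):=\{w\in[0,\infty)^{d-1}:\sum_iw_i\leq a\}$, which has
volume $(a^+)^{d-1}/(d-1)!$. Then $x(v,w)\in Q_t$ if and only if
$w\in S(L-\log v)$. For $L\geq1$,
\begin{equation}\label{simplex}
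\big|\vol S(L-\log v)-\vol S(L)\big|\leq CL^{d-2}(1+|\log v|)^{d-1}.
\end{equation}
It follows that for every measurable function $F$ with $0\leq F\leq Ch$,
\begin{equation}\label{integrate}
\int_{Q_t}F(v(x))\,\di x
=\frac{L^{d-1}}{(d-1)!}\int_0^\infty F(v)\,\di v+O(L^{d-2}).
\end{equation}

\subsection{The mean}

Let $p(v):=\P[r(x)=1]$, where $v(x)=v$, and define
\begin{equation}\label{cdef}
c:=\frac{1}{(d-1)!}\int_0^\infty p(v)\,\di v.
\end{equation}

\begin{proposition}[Mean of the Poisson model]\label{P:mean}
One has $1/(d-1)!<c<\infty$ and $\E[R(t)]=cL^{d-1}+O(L^{d-2})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:mom}, $p\leq Ch$, so $c$ is finite. Let
\[
Z(t):=\sum_{x\in\eta\cap Q_t}r\big(x;\eta\setminus\{x\}\big).
\]
The Mecke formula and (\ref{integrate}) give
$\E[Z(t)]=cL^{d-1}+O(L^{d-2})$. Let $W(t)$ be the number of points
$y\in K(\eta)\setminus Q_t$ with $y_1\leq t$ that lie above some point of
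$\eta\cap Q_t$. We claim that a.s.
\begin{equation}\label{sandwich}
R(t)\leq Z(t)\leq R(t)+W(t).
\end{equation}

Write $\rho:=\rho_\eta$. List the points of $E:=\eta\cap Q_t$ as
$x^1,x^2,\ldots$ in increasing order of their first coordinates, and let
$E_j:=\{x^1,\ldots,x^j\}$. Choose $s\geq1$ so large that the limit in
(\ref{rdef}) is attained for each of the finitely many terms of $Z(t)$. Put
\[
Q':=(0,t]\times(0,s]^{d-1},\quad E':=\eta\cap(Q'\setminus Q_t),\quad
E'_j:=\{y\in E':y_1\leq x^j_1\}.
\]
No point of $E_j\cup E'_j$ lies above $x^j$, so the capacity of $x^j$ is
irrelevant for this set, and
\[
r\big(x^j;\eta\setminus\{x^j\}\big)
=\rho(E_j\cup E'_j)-\rho(E_{j-1}\cup E'_j).
\]
By Lemma~\ref{L:comp}~(i), replacing $E'_j$ by $\emptyset$ or by $E'$ gives a
lower or an upper bound, respectively. Summing over $j$, we find that
\begin{equation}\label{tele}
R(t)=\rho(E)\leq Z(t)\leq\rho(E\cup E')-\rho(E').
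\end{equation}
Let $A$ be $Q'$-optimal, let $A_1:=A\cap E$, and let $A_2$ consist of those
points of $A\cap E'$ that lie above no point of $E$. At most $W(t)$ points of
$A$ belong to neither set. Since $\Gamma(A_1)\subset E$ and
$\Gamma(A_2)\cap E=\emptyset$,
\[
\rho(E\cup E')=f_\eta(A)\leq f_\eta(A_1)+f_\eta(A_2)+W(t)
\leq\rho(E)+\rho(E')+W(t).
\]
Together with (\ref{tele}), this proves (\ref{sandwich}).

We next show that $\E[W(t)]=O(L^{d-2})$. For $y=x(v,w)$, let
$b(w):=\sum_i\max(-w_i,0)$. If $y_1\leq t$, then $(0,y]\cap Q_t$ has volume
$ve^{-b(w)}$, which bounds the probability that it contains a point of $\eta$.
Taking the geometric mean of this bound and (\ref{loc}), the Mecke formula
gives
\[
\E[W(t)]\leq C\int v^{1/2}e^{-\kappa v}e^{-b(w)/2}\,\di v\,\di w,
\]
where the integral is over all $(v,w)$ such that $\sum_iw_i\leq L-\log v$ and
at least one $w_i$ is negative. Fix $v$ and the negative coordinates of $w$.
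There are at most $d-2$ other coordinates, each lying between $0$ and
$L+|\log v|+b(w)$. For $L\geq1$, integrating them out gives a factor of at
most $L^{d-2}(1+|\log v|+b(w))^{d-2}$, and the remaining integral converges.
This proves the formula for $\E[R(t)]$.

For the lower bound on $c$, it suffices to show that $p(v)>e^{-v}$ for all
$v>0$. Take $x=(v,1,\ldots,1)$. With probability $e^{-v}$, no point of $\eta$
lies below $x$, and then $r(x)=1$. Now choose $k$ with $\mu(k)>0$ and let
$Q:=(0,v]\times(0,2]^{d-1}$. With positive probability, $\eta\cap Q$ consists
of one point $y<x/2$ of capacity $k$ and $k$ pairwise incomparable points in
$(v/2,v)\times(1,2)^{d-1}$. In this case $R_Q(\eta)=1$. In $\eta^{x,0}$, there
are $k+1$ points of $Q$ whose only possible parent is $y$, so
$R_Q(\eta^{x,0})=2$, and again $r(x)=1$. The two events are disjoint.
\end{proof}

\subsection{The fluctuations}

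We now view $\eta$ as a Poisson process on $H\times\N$ with intensity
$\lambda:=\di x\,\mu(\di k)$, write $\hat\eta:=\eta-\lambda$, and let
$(\Fi_s)_{s\geq0}$ be the filtration in which the first coordinate is time.
Conditional expectations given $\Fi_{s-}$ are always taken in the version
obtained by integrating out the points with first coordinate at least $s$. We
use the following two known results.

First, by \cite[Theorem~1.1]{LP11}, every square integrable function $G$ of
$\eta$ satisfies
\begin{equation}\label{clark}
G(\eta)-\E[G(\eta)]
=\int\E\big[G(\eta^{x,k})-G(\eta)\,\big|\,\Fi_{x_1-}\big]\,
\hat\eta(\di x,\di k).
\end{equation}
The integral is the usual stochastic integral of a predictable integrand
$\phi$, for which $\E[(\int\phi\,\di\hat\eta)^2]=\E\int\phi^2\,\di\lambda$.

Second, let $(X^n_u)_{0\leq u\leq1}$ be square integrable martingales started
in zero. Assume that the predictable quadratic variation
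$\langle X^n\rangle_1$ tends in probability to a constant $\sigma^2$. Assume
also that for each $\varepsilon>0$, the expected sum of the squares of those
jumps of $X^n$ that exceed $\varepsilon$ in absolute value tends to zero. Then
$X^n_1\Rightarrow{\cal N}(0,\sigma^2)$; see \cite[Section~5.5]{LS89}.

With $\Delta$ as in (\ref{limits}), we define
\[
\phi(x,k):=\E\big[\Delta(x,k)\,\big|\,\Fi_{x_1-}\big]
\quad\mbox{and}\quad
M(t):=\int_{Q_t\times\N}\phi\,\di\hat\eta.
\]
Like $\Delta$, the function $\phi$ is unchanged if $g_w$ is applied to both
$x$ and $\eta$. Hence $q(v):=\sum_k\mu(k)\,\E[\phi(x,k)^2]$ depends only on
$v=v(x)$, and $q\leq Ch$ by Lemma~\ref{L:mom}. Thus $M$ is a square integrable
martingale, and
\begin{equation}\label{sigdef}
\sigma^2:=\frac1{(d-1)!}\int_0^\infty q(v)\,\di v
\end{equation}
is finite.

\begin{lemma}[Martingale approximation]\label{L:approx}
As $t\to\infty$,
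\[
\E\big[\big(R(t)-\E[R(t)]-M(t)\big)^2\big]=o(L^{d-1}).
\]
\end{lemma}

\begin{proof}
Adding a point $(x,k)$ changes $R(t)$ by $\Delta_{Q_t}(x,k)$ if $x\in Q_t$,
and has no effect otherwise. By (\ref{clark}) and Jensen's inequality, the
expectation in the lemma is at most $\int_{Q_t}e_t(x)\,\di x$, where
\[
e_t(x):=\sum_k\mu(k)\,\E\big[(\Delta_{Q_t}(x,k)-\Delta(x,k))^2\big].
\]
Since $|\Delta_{Q_t}-\Delta|\leq\Delta^++\Delta^-$, we have
$e_t(x)\leq Ch(v(x))$. Substituting $w=Lu$, we obtain
\begin{equation}\label{dom}
L^{1-d}\int_{Q_t}e_t(x)\,\di x
=\int_0^\infty\di v\int_{S(1-L^{-1}\log v)}e_t\big(x(v,Lu)\big)\,\di u.
\end{equation}
For $L\geq1$, the integrand is dominated by the integrable function
$Ch(v)1_{S(1+|\log v|)}(u)$. Fix $v$. Each $u\notin S(1)$ eventually lies
outside the domain of integration. If $u$ lies in the interior of $S(1)$, then
$g_{Lu}$ maps $x(v,Lu)$ to the fixed point $x(v,0)$, and maps $Q_t$ to the box
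\[
\big(0,t^{1-\sum_iu_i}\big]\times\prod_{i=2}^d\big(0,t^{u_i}\big],
\]
which increases to $H$ as $t\to\infty$. By (\ref{limits}), Lemma~\ref{L:mom}
and dominated convergence, $e_t(x(v,Lu))\to0$. Hence (\ref{dom}) tends to
zero.
\end{proof}

\begin{proposition}[Fluctuations of the Poisson model]\label{P:clt}
One has $\sigma^2>0$ and, as $t\to\infty$,
\[
\frac{\Var(R(t))}{L^{d-1}}\longrightarrow\sigma^2
\quad\mbox{and}\quad
\frac{R(t)-\E[R(t)]}{L^{(d-1)/2}}\Longrightarrow{\cal N}(0,\sigma^2).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{L:approx}, it suffices to prove both limits for $M(t)$. The
first follows from (\ref{integrate}), since
$\E[M(t)^2]=\int_{Q_t}q(v(x))\,\di x$. For the second, we apply the martingale
central limit theorem to $(L^{-(d-1)/2}M(ut))_{0\leq u\leq1}$. We have
$\langle M\rangle_t=\int_{Q_t\times\N}\phi^2\,\di\lambda$. Consider the random
field
\[
\psi(w):=\int_0^\infty\sum_k\mu(k)\,\phi\big(x(v,w),k\big)^2\,\di v
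\qquad(w\in\R^{d-1}).
\]
It has mean $(d-1)!\,\sigma^2$, and $\psi(w)$ is $\psi(0)$ evaluated at the
configuration $g_w\eta$. The action of the group $(g_w)_{w\in\R^{d-1}}$ on
$\eta$ is mixing, because each compact subset of $H$ is disjoint from its
image under $g_w$ for large $w$. The mean ergodic theorem therefore gives
$L^{1-d}\int_{S(L)}\psi(w)\,\di w\to\sigma^2$ in mean. Moreover, by
(\ref{simplex}) and the fact that the sets $S(a)$ are nested,
\[
\E\Big|\langle M\rangle_t-\int_{S(L)}\psi(w)\,\di w\Big|
\leq CL^{d-2}\int_0^\infty(1+|\log v|)^{d-1}q(v)\,\di v=O(L^{d-2}).
\]
Thus $L^{1-d}\langle M\rangle_t\to\sigma^2$ in probability.

The jumps of $M$ are the values of $\phi$ at the points of $\eta$. Writing
$\phi_{v,k}:=\phi(x(v,0),k)$, we see that the expected sum of squares of the
jumps of the rescaled martingale that exceed $\varepsilon$ is at most
\[
C\int_0^\infty(1+|\log v|)^{d-1}\sum_k\mu(k)\,
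\E\big[\phi_{v,k}^2\,1_{\{|\phi_{v,k}|>\varepsilon L^{(d-1)/2}\}}\big]\,\di v.
\]
This tends to zero by dominated convergence, which proves the second limit.

It remains to show that $\sigma^2>0$. Since boxes contain finitely many
points, every point of $\eta$ is minimal in $\eta$ or lies above a minimal
point. Since $d\geq2$, there are a.s.\ points with arbitrarily small first
coordinate, so $\eta$ has infinitely many minimal points. Let
$x=(\varepsilon,\ldots,\varepsilon)$. As $\varepsilon\downarrow0$, the
probability that at least two minimal points of $\eta$ lie above $x$ tends to
one. In any box that contains them, these two points are roots of every heap
forest of $\eta^{x,0}$. If we give $x$ a capacity $k\geq2$, they can both be
made children of $x$. On this event, therefore, $\Delta^-(x,k)\geq2$ and
$\Delta(x,k)\leq-1$. As $\Delta\leq1$ always, we conclude that
$\E[\phi(x,k)]=\E[\Delta(x,k)]<0$ for all small $\varepsilon$. By
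(\ref{super}), we have $\mu(k)>0$ for some $k\geq2$, so $q(v)>0$ for all small
$v$.
\end{proof}

\subsection{Proof of the theorems}

List the points of $\eta$ in $(0,\infty)\times(0,1]^{d-1}$ in increasing order
of their first coordinates. Their remaining coordinates and their capacities
form a sequence $(U_i,\nu_i)_{i\geq1}$ as in the introduction. By
Lemma~\ref{L:hall}, with this coupling,
\[
R(t)=R_{N(t)},\quad\mbox{where}\quad N(t):=|\eta\cap Q_t|
\]
is a Poisson process of rate one. It is clear from (\ref{fdef}) that $R(t)$ is
nondecreasing in $t$, so $R_n$ is nondecreasing in $n$.

\begin{lemma}[Fixed number of points]\label{L:depois}
One has $\E[(R_n-R(n))^2]\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $t_\pm:=n\pm n^{2/3}$ and $\Lambda_n:=Q_{t_+}\setminus Q_{t_-}$. Deleting
the points in $\Lambda_n$ from a $Q_{t_+}$-optimal set shows that
$R(t_+)-R(t_-)\leq|K(\eta)\cap\Lambda_n|$. On the event
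$\{N(t_-)\leq n\leq N(t_+)\}$, we therefore have
$|R_n-R(n)|\leq|K(\eta)\cap\Lambda_n|$. Using that $e^{-a}\leq a^{-3/4}$ for
$a>0$, we get
\[
I(\Lambda_n)\leq2n^{2/3}\int_{(0,1]^{d-1}}
(\kappa t_-x_2\cdots x_d)^{-3/4}\,\di x_2\cdots\di x_d=O(n^{-1/12}).
\]
By (\ref{second}), the contribution of this event tends to zero. By Chernoff's
bound, the probability of its complement decays faster than any power of $n$.
Since $|R_n-R(n)|\leq n+N(n)$, the Cauchy-Schwarz inequality completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:clt}]
Combine Proposition~\ref{P:clt} with Lemma~\ref{L:depois}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lln}]
Proposition~\ref{P:mean} and Lemma~\ref{L:depois} give (\ref{mean}) and the
bounds on $c$. By Theorem~\ref{T:clt}, the variance of $R_n/(\log n)^{d-1}$ is
$O(1/\log n)$, which proves convergence in $L^2$. These variances are summable
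along $n_j:=\lceil e^{j^2}\rceil$, so along this sequence the convergence
holds a.s. Since $R_n$ is nondecreasing and $\log n_{j+1}/\log n_j\to1$, it
extends to all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Let $\mu=\delta_k$ with $k\geq2$. By Proposition~\ref{P:loc}, the constants
below do not depend on $k$. For $x=(v,1,\ldots,1)$, the difference
$p(v)-e^{-v}$ is the probability that $r(x)=1$ although some $y\in\eta$ lies
below $x$. On this event, $x$ belongs to a set $A$ that is $Q$-optimal for
$\eta^{x,0}$, for some box $Q$, and $y\in\Gamma(A)$. Deleting from $A$ all
points above $y$ removes $y$ from $\Gamma(A)$, so by optimality there are at
least $k$ such points. At least $k-1$ of them differ from $x$. Hence there are
at least $k-1$ pairs $y,z\in\eta$ with $y<x$, $y<z$ and
$x,z\in K(\eta^{x,0})$. By the Mecke formula, (\ref{pair}) and (\ref{Jbound}),
\[
(k-1)\big(p(v)-e^{-v}\big)
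\leq Ce^{-\kappa v}\int_{Q_v}I(\{z:z>y\})\,\di y
\leq Ce^{-\kappa v}\int_{Q_v}h(v(y))\,\di y.
\]
The last integral is nondecreasing in $v$, and by (\ref{integrate}) it is
$O((\log v)^{d-1})$ as $v\to\infty$. Integrating over $v$ and using
(\ref{cdef}), we obtain the theorem.
\end{proof}

\subsection{Some concluding remarks}

Formulas (\ref{cdef}) and (\ref{sigdef}) express $c$ and $\sigma^2$ in terms
of the infinite system, but we have not evaluated them. For $d=2$ and the
geometric law on $\{1,2,\ldots\}$ with mean $m$, it is shown in \cite{BGG18}
that $c=m/(m-1)$. We do not know whether any law is exactly solvable when
$d\geq3$.

Our proof of Theorem~\ref{T:clt} gives no rate of convergence, because the
limits in (\ref{limits}) are obtained from monotonicity alone. For the number
of minimal points, rates are known \cite{BDH05,BM22}. To obtain one here, it
would be natural to bound the probability that $\Delta_Q(x,k)\neq\Delta(x,k)$
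in terms of the logarithmic distance from $x$ to the upper faces of $Q$.

\begin{thebibliography}{BHM11}

\bibitem[Bar00]{Bar00}
Yu.~Baryshnikov.
Supporting-points processes and some of their applications.
\emph{Probab.\ Theory Relat.\ Fields}~117 (2000), 163--182.

\bibitem[BBD20]{BBD20}
J.~Balogh, C.~Bonchi\c{s}, D.~Dini\c{s}, G.~Istrate, and I.~Todinca.
On the heapability of finite partial orders.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.}~22(1) (2020), paper no.~17.

\bibitem[BCH98]{BCH98}
Z.-D.~Bai, C.-C.~Chao, H.-K.~Hwang, and W.-Q.~Liang.
On the variance of the number of maxima in random vectors and its
applications.
\emph{Ann.\ Appl.\ Probab.}~8 (1998), 886--895.

\bibitem[BDH05]{BDH05}
Z.-D.~Bai, L.~Devroye, H.-K.~Hwang, and T.-H.~Tsai.
Maxima in hypercubes.
\emph{Random Structures Algorithms}~27 (2005), 290--309.

\bibitem[BDJ99]{BDJ99}
J.~Baik, P.~Deift, and K.~Johansson.
On the distribution of the length of the longest increasing subsequence of
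random permutations.
\emph{J.\ Amer.\ Math.\ Soc.}~12 (1999), 1119--1178.

\bibitem[BGG18]{BGG18}
A.-L.~Basdevant, L.~Gerin, J.-B.~Gou\'er\'e, and A.~Singh.
From Hammersley's lines to Hammersley's trees.
\emph{Probab.\ Theory Relat.\ Fields}~171 (2018), 1--51.

\bibitem[BHM11]{BHM11}
J.~Byers, B.~Heeringa, M.~Mitzenmacher, and G.~Zervas.
Heapable sequences and subsequences.
\emph{Proceedings of ANALCO 2011}, 33--44.

\bibitem[BM22]{BM22}
C.~Bhattacharjee and I.~Molchanov.
Gaussian approximation for sums of region-stabilizing scores.
\emph{Electron.\ J.\ Probab.}~27 (2022), ArXiv:2101.05103.

\bibitem[BNS66]{BNS66}
O.~Barndorff-Nielsen and M.~Sobel.
On the distribution of the number of admissible points in a vector random
sample.
\emph{Theory Probab.\ Appl.}~11 (1966), 249--269.

\bibitem[Bri92]{Bri92}
G.~Brightwell.
Random $k$-dimensional orders: width and number of linear extensions.
\emph{Order}~9 (1992), 333--342.

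\bibitem[BS18]{BS18}
A.-L.~Basdevant and A.~Singh.
Almost-sure asymptotic for the number of heaps inside a random sequence.
\emph{Electron.\ Commun.\ Probab.}~23 (2018), paper no.~17.

\bibitem[Cha19]{Cha19}
S.~Chatterjee.
Central limit theorem for the free energy of the random field Ising model.
\emph{J.\ Stat.\ Phys.}~175 (2019), 185--202.

\bibitem[IB15]{IB15}
G.~Istrate and C.~Bonchi\c{s}.
Partition into heapable sequences, heap tableaux and a multiset extension of
Hammersley's process.
\emph{Combinatorial Pattern Matching (CPM 2015)}, Springer, 261--271.

\bibitem[IB16]{IB16}
G.~Istrate and C.~Bonchi\c{s}.
Heapability, interactive particle systems, partial orders: results and open
problems.
\emph{Descriptional Complexity of Formal Systems (DCFS 2016)}, Springer,
18--28.

\bibitem[KL96]{KL96}
H.~Kesten and S.~Lee.
The central limit theorem for weighted minimal spanning trees on random
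points.
\emph{Ann.\ Appl.\ Probab.}~6 (1996), 495--527.

\bibitem[LP11]{LP11}
G.~Last and M.D.~Penrose.
Martingale representation for Poisson processes with applications to minimal
variance hedging.
\emph{Stochastic Process.\ Appl.}~121 (2011), 1588--1606. Theorem numbers
refer to ArXiv:1001.3972.

\bibitem[LP17]{LP17}
G.~Last and M.D.~Penrose.
\emph{Lectures on the Poisson Process.}
Cambridge University Press, 2017.

\bibitem[LS89]{LS89}
R.Sh.~Liptser and A.N.~Shiryayev.
\emph{Theory of Martingales.}
Kluwer, 1989.

\bibitem[Ore55]{Ore55}
O.~Ore.
Graphs and matching theorems.
\emph{Duke Math.\ J.}~22 (1955), 625--639.

\bibitem[PY01]{PY01}
M.D.~Penrose and J.E.~Yukich.
Central limit theorems for some graphs in computational geometry.
\emph{Ann.\ Appl.\ Probab.}~11 (2001), 1005--1041.

\bibitem[Sha62]{Sha62}
L.S.~Shapley.
Complements and substitutes in the optimal assignment problem.
\emph{Naval Res.\ Logist.\ Quart.}~9 (1962), 45--48.

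\bibitem[Win85]{Win85}
P.~Winkler.
Random orders.
\emph{Order}~1 (1985), 317--331.

\end{thebibliography}
\end{document}
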